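\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\smcc}{\operatorname{cc}^{\mathrm{sm}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Copy}{\mathsf{Copy}}
\newcommand{\Xor}{\mathsf{Xor}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\Noisy}{\mathsf{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
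\newcommand{\SZ}{\textsc{SumZero}}
\newcommand{\EQ}{\textsc{Equality}}

\title{Multiparty Communication with Imperfectly Shared Randomness:\\ Which Sources Are Equally Powerful?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canonne, Guruswami, Meka and Sudan showed that two players holding noisy copies of a random string can simulate any $c$-bit public-coin protocol with $2^{O(c)}$ bits, and asked which forms of correlated randomness are equally powerful. We answer this question for noisy i.i.d.\ sources and any fixed number of players.

For three players their theorem fails. Testing whether $x\oplus y\oplus z=0$ costs $O(1)$ bits with public coins. It costs $\Theta(\log n)$ bits, as much as with private coins, with \emph{every} source that does not already contain a bit known to all three players. The same gap holds for an explicit function in the number-on-forehead model.

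In its place we prove a classification. Up to an exponential, the power of a noisy source depends only on which sets of players split into two independent groups. Sources with different patterns are separated by a total function, with costs $O(1)$ and $\Theta(\log n)$. The classification extends to sources that also contain perfect copies and perfect parities. In particular, noisy public coins are equivalent to perfect coins shared between pairs of players, and everything they achieve reduces to two-party inner product estimation. The upper bounds combine cumulants with extrapolation in the noise rate, and the main lower bound is a Fourier sparsity argument.
\end{abstract}

\section{Introduction}

With public coins, two players can test equality of $n$-bit strings using $O(1)$ bits of communication: they compare the parities of their inputs on a random set of coordinates. With private coins the cost is $\Theta(\log n)$. The same parities let three players test whether $x\oplus y\oplus z=0$. Both protocols need the players to agree exactly on the random set. If their copies of it differ in one percent of the positions, then on typical inputs the parities tell them almost nothing.

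For two players there is always another protocol that tolerates the noise. Bavarian, Gavinsky and Ito~\cite{BGI} showed that samples from any non-product distribution give a constant-cost protocol for equality. Canonne, Guruswami, Meka and Sudan~\cite{CGMS} proved the general statement: every Boolean problem with a $c$-bit public-coin protocol has a $2^{O(c)}$-bit protocol with $\rho$-correlated bits, and the exponential is necessary. So noise has a price, but it never brings back a dependence on the input length. They asked which general forms of correlated randomness are equally powerful. For two players and i.i.d.\ samples, and up to an exponential, the answer is short: all non-product sources are as good as public coins~\cite{GJ,KL}.

The closest work on more players is by Gavinsky, Ito and Wang~\cite{GIW}. They studied perfect randomness shared by every set of $t$ players, and also random strings with zero XOR, and proved that these modes form a strict hierarchy for simultaneous messages. Their separations include a gap version of the parity problem above. Their model allows no interaction, and their sources have no noise. We know of no earlier work that decides whether the theorem of~\cite{CGMS} holds for three players.

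We show that it does not. Unless three players can extract a common bit from their source without talking, testing $x\oplus y\oplus z=0$ requires $\Omega(\log n)$ bits of interactive communication. By Newman's theorem~\cite{Newman}, private coins achieve this much. So for this problem $99\%$ correlation is, up to a constant factor, no better than none.

We then determine what noisy sources can do. Call a set of players \emph{linked} if it cannot be split into two groups whose samples are independent. Our main theorem says that one noisy source can replace another if and only if it links every set that the other links. The alphabets and the strength of the correlations affect only the constant in the exponent. If perfect copies and parities are allowed too, exactly one further invariant appears: the sets of three or more players that have a common bit. For two players this gives the simulation theorem of~\cite{CGMS}, and for more players it shows that what survives the noise is the power of coins shared by \emph{pairs}.

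Some restriction on the source being replaced is needed, and we give a five-player source that the two invariants do not capture. We do not classify arbitrary sources, and our simulations, like the two-party one, have exponential overhead.

\section{Model, Statement of Results and Main Ideas}

We write $[k]=\{1,\dots,k\}$. Logarithms are binary, and norms $\|\cdot\|_p$ of functions are taken with respect to probability measures. Implicit constants may depend on the number of players $k$ and on the sources. They never depend on the problem or on the number of samples.

\subsection{Model}

A \emph{source} is a distribution $\mu$ on a finite set $\Omega_1\times\dots\times\Omega_k$ in which every symbol has positive marginal probability. Its marginal on $S\subseteq[k]$ is $\mu_S$. A protocol with source $\mu$ chooses any number $m$ of independent samples, and player $i$ sees their $i$-th components $r_i\in\Omega_i^m$. The players also have private coins. In a \emph{product} of sources, the players get an independent sample from each factor.

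A \emph{problem} $P$ is a partial Boolean function of $k$ inputs from finite sets, one per player. The players write bits on a blackboard. The transcript determines who speaks next and, at the end, the output, which must be correct with probability at least $2/3$. We let $\cc_\mu(P)$ be the least worst-case number of bits. Using the expected number, as in~\cite{CGMS}, changes this by at most a constant factor. We write $\smcc_\mu(P)$ for the cost when each player sends one message without seeing the others. We use the usual product structure of protocols.

\begin{fact}\label{fact:product}
A $c$-bit protocol has at most $2^c$ accepting transcripts $\ell$, and there are functions $f_{i,\ell}$ with values in $[0,1]$ such that its acceptance probability is
\[
\acc(x_1,\dots,x_k)=\sum_\ell \E\prod_{i=1}^k f_{i,\ell}(x_i,r_i).
\]
\end{fact}

\begin{definition}
A source $\nu$ \emph{simulates} $\mu$ if $\cc_\nu(P)$ is bounded by a function of $\cc_\mu(P)$, over all problems $P$. Two sources are \emph{equivalent} if each simulates the other.
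\end{definition}

The following sources appear throughout. Here $|S|\ge2$, and players outside $S$ receive a constant symbol.
\begin{itemize}
\item $\Copy_S$ gives the players in $S$ the same uniform sign. \emph{Public coins} are $\Copy_{[k]}$. \emph{$t$-wise coins} are the product of $\Copy_S$ over all $S$ of size $t$; for $t=2$ we say \emph{pairwise coins}.
\item $\Par_{S,\theta}$, for $|\theta|\le1$, gives the signs $(s_i)_{i\in S}$ probability $2^{-|S|}(1+\theta\prod_i s_i)$. Thus $\E\prod_{i\in T}s_i$ is $\theta$ for $T=S$ and $0$ for $\emptyset\ne T\subsetneq S$. We put $\Xor_S=\Par_{S,1}$. For $|S|=2$ this is $\Copy_S$.
\item $\Noisy_\rho$, for $0<\rho<1$, draws a hidden uniform sign and gives each player, independently, a copy that has correlation $\sqrt\rho$ with it. Any two players then hold $\rho$-correlated bits, as in~\cite{CGMS}.
\end{itemize}

\subsection{Problems, Results and Techniques}

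\subsubsection{Three players}

\begin{definition}
A set $S$ of players has a \emph{common bit} under $\mu$ if there are non-constant functions $\phi_i\colon\Omega_i\to\{0,1\}$, $i\in S$, that all take the same value with probability one.
\end{definition}

This is the notion of G\'acs and K\"orner~\cite{GK}. Players with a common bit can generate a shared uniform string to any desired accuracy without communicating.

\begin{definition}
In $\SZ^n_S$ each player $i\in S$ holds $x_i\in\F_2^n$, and the answer is yes if and only if $\sum_{i\in S}x_i=0$. The other players have no input, but may speak.
\end{definition}

\begin{theorem}\label{thm:sumzero}
Let $\nu$ be any source and $|S|\ge3$. If $S$ has a common bit under $\nu$, then $\smcc_\nu(\SZ^n_S)=O(1)$. Otherwise $\cc_\nu(\SZ^n_S)=\Theta(\log n)$. For $|S|=3$ and $\frac12\le\rho<1$,
\[
\cc_{\Noisy_\rho}(\SZ^n_S)\ \ge\ \tfrac23(1-\rho)\log n-3 .
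\]
\end{theorem}

The gap persists in the number-on-forehead model, where each of three players sees two of the three arguments. Let $\F=\F_{2^t}$. For $x,y,z\in\F^{14}$ put $Q(x,y,z)=\ip xy+\ip yz+\ip zx$, so each argument has $n=14t$ bits.

\begin{theorem}\label{thm:nof}
In the number-on-forehead model, testing whether $Q(x,y,z)=0$ costs $O(1)$ bits with any source under which the three players have a common bit. It costs $\Theta(\log n)$ bits with any other source.
\end{theorem}

Kelley, Lovett and Meka~\cite{KLM} proved a polynomial deterministic lower bound for a related function of three inner products. That implies a logarithmic bound for private coins, but does not address correlated coins.

\subsubsection{The classification}

\begin{definition}
A set $S$ with $|S|\ge2$ is \emph{linked} under $\mu$ if there is no partition of $S$ into non-empty sets $A,B$ with $\mu_S=\mu_A\otimes\mu_B$. We write $\cL(\mu)$ for the family of linked sets, and $\cC(\mu)$ for the family of sets \emph{of size at least three} that have a common bit.
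\end{definition}

\begin{definition}
A source is \emph{noisy} if no non-constant function of one player's symbol is determined, with probability one, by the symbols of all the other players. A source is \emph{standard} if it is a product of a noisy source (possibly trivial) and finitely many sources of the form $\Copy_S$ or $\Xor_S$.
\end{definition}

Every source with full support is noisy. The sources of~\cite{CGMS} and~\cite{GIW} are all standard. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\mu$ and $\nu$ be sources for $k$ players.
\begin{enumerate}
\item[(a)] Suppose that $\mu$ is standard, $\cL(\mu)\subseteq\cL(\nu)$ and $\cC(\mu)\subseteq\cC(\nu)$. Then there is a constant $C=C(\mu,\nu)$ such that $\smcc_\nu(P)\le C^{\,\cc_\mu(P)+1}$ for every problem $P$.
\item[(b)] Suppose that one of the two inclusions fails. Then there are total functions $P_n$ on $n$-bit inputs with $\smcc_\mu(P_n)=O(1)$ and $\cc_\nu(P_n)=\Theta(\log n)$.
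\end{enumerate}
\end{theorem}

So for standard $\mu$ and arbitrary $\nu$, the overhead is either at most exponential or unbounded. The exponential cannot be avoided in general, by the two-party lower bound of~\cite{CGMS}.

\begin{corollary}\label{cor:classes}
\begin{enumerate}
\item[(i)] For every $k$ and $0<\rho<1$, the source $\Noisy_\rho$ is equivalent to pairwise coins, and it simulates every noisy source.
\item[(ii)] For $k\ge3$, a source simulates public coins if and only if $[k]$ has a common bit. For $2\le t<k$, $t$-wise coins do not simulate $(t+1)$-wise coins.
\item[(iii)] The equivalence classes of noisy sources correspond to the families of subsets of $[k]$ of size at least two that contain the union of any two intersecting members. There are two classes for $k=2$ and twelve for $k=3$.
\end{enumerate}
\end{corollary}

The next example shows that the word ``standard'' cannot be dropped from part (a).

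\begin{proposition}\label{prop:ap}
Index five players by $i\in\F_5$, and let $\mu$ give player $i$ the symbol $a+ib$, for independent uniform $a,b\in\F_5$. Let $\nu=\Noisy_{1/4}$. Then both inclusions of Theorem~\ref{thm:main} hold, but $\nu$ does not simulate $\mu$.
\end{proposition}

\subsubsection{What survives the noise}

The two-party protocol of~\cite{CGMS} estimates an inner product. Our last theorem says that, with any number of players, noisy coins can do nothing more.

\begin{definition}
A \emph{pairwise reduction of size $L$} for $P$ has a finite-dimensional Euclidean space $H_{ij}=H_{ji}$ for each pair of players. Player $i$ maps $x_i$ deterministically to an $L$-bit string and, for each $j\ne i$, to a list of $L$ unit vectors in $H_{ij}$. The value of $P$ must be determined by the strings together with any estimates, correct to within $1/L$, of the inner products between the two lists in each $H_{ij}$.
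\end{definition}

\begin{theorem}\label{thm:pairwise}
If $\sigma$ is noisy and $\cc_\sigma(P)\le c$, then $P$ has a pairwise reduction of size $2^{O(c+1)}$. Conversely, if $P$ has a pairwise reduction of size $L$, then $\smcc_{\Noisy_\rho}(P)\le\poly(L)$ for every $0<\rho<1$.
\end{theorem}

\paragraph{Remarks on the proofs.}
For Theorem~\ref{thm:sumzero}, view the acceptance probability as a function of $x+y+z$. It has a spike at $0$, so its Fourier mass cannot sit on fewer than $n$ characters. Each of its coefficients is an average of products of three coefficients, one per player. With perfect coins, H\"older's inequality shows only that these averages are summable. Without a common bit, H\"older's inequality holds with a better exponent, and the averages lie in $\ell_q$ for some $q<1$. This forces the mass onto $2^{O(c)}$ characters. Playing an improved H\"older exponent against a quadratic bound for each player is also the idea behind the simultaneous-message bound of~\cite{GIW}. The step through $\ell_q$ is what handles interaction.

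For Theorem~\ref{thm:main}(a), the players usually cannot generate $\mu$ from $\nu$, since local operations do not increase correlation~\cite{Wits}. We show that they can generate a \emph{very noisy version} of its noisy factor exactly, by building its cumulants one at a time. This is where linked sets enter. They then undo the added noise by polynomial extrapolation, at a cost polynomial in the accuracy. Extrapolation in a noise rate is familiar from population recovery~\cite{MS} and quantum error mitigation~\cite{TBG}, and our error bound uses the decay of high-degree terms as in Mossel~\cite{Mossel}. Perfect parities are handled by a multilinear form of the estimator in~\cite{CGMS}, similar to sketches for join sizes~\cite{DGGR}.

\paragraph{Organization.}
Section~\ref{sec:lower} contains the lower bounds. Section~\ref{sec:generate} shows how to generate very noisy sources. Section~\ref{sec:simulate} proves the general simulation and its consequences. One analytic lemma is deferred to Appendix~\ref{app:holder}.

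\section{Lower Bounds}\label{sec:lower}

Newman's theorem~\cite{Newman} holds for any fixed number of players. It turns a constant-cost public-coin protocol on $n$-bit inputs into a private-coin protocol of cost $O(\log n)$. This gives the upper bound in every $\Theta(\log n)$ below.

\subsection{Sparse Fourier spectra}

\begin{lemma}\label{lem:holder}
Let $S$ be a set of $s\ge3$ players with no common bit under $\nu$. There is $p\in[2,s)$ such that, for all $m$ and all non-negative functions $g_i$ on $\Omega_i^m$,
\[
\E\prod_{i\in S}g_i(r_i)\le\prod_{i\in S}\|g_i\|_p .
\]
For $\nu=\Noisy_\rho$ one may take $p=\max\{2,\,1+(s-1)\rho\}$.
\end{lemma}

This is a multiparty form of hypercontractivity for indecomposable sources~\cite{AG}. Appendix~\ref{app:holder} gives a proof. We use it through the following consequence.

\begin{lemma}\label{lem:lq}
Let $S,s,p$ be as in Lemma~\ref{lem:holder}. For $i\in S$ and $\alpha$ in a finite set, let $b_{i,\alpha}$ be a function of $r_i$ with values in $[0,1]$. If $\sum_\alpha b_{i,\alpha}^2\le K$ pointwise for each $i$, then
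\[
\sum_\alpha\Big(\E\prod_{i\in S}b_{i,\alpha}\Big)^{p/s}\le K .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:holder}, the AM--GM inequality and $p\ge2$, the term for $\alpha$ is at most
\[
\prod_{i\in S}(\E\, b_{i,\alpha}^p)^{1/s}\le\frac1s\sum_{i\in S}\E\, b_{i,\alpha}^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:spike}
Let $a=\sum_\alpha A(\alpha)\chi_\alpha$ be the Fourier expansion of a real function on an $n$-dimensional vector space over a finite prime field. If $a(0)-a(u)\ge1/4$ for all $u\ne0$, then for every $q\in(0,1)$,
\[
\sum_\alpha|A(\alpha)|^q\ge n^{1-q}/8 .
\]
\end{lemma}
\begin{proof}
Let $M$ be the sum, and list the coefficients as $A_1,A_2,\dots$ in non-increasing order of magnitude. Then $|A_n|^q\le M/n$. The first $n-1$ characters all equal $1$ at some $u\ne0$, so
\[
\tfrac14\le a(0)-a(u)\le2\sum_{j\ge n}|A_j|\le2M|A_n|^{1-q}\le2M^{1/q}n^{-(1-q)/q}.
\]
Hence $M\ge n^{1-q}/8^q$.
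\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sumzero}]
With a common bit, the players in $S$ generate two nearly uniform shared vectors and each announces the inner products of its input with them.

Now suppose that there is no common bit, and take a $c$-bit protocol. Let $s=|S|$, let $p$ be given by Lemma~\ref{lem:holder}, and put $q=p/s<1$. Let $a(u)$ be the average of $\acc(x)$ over the inputs with $\sum_i x_i=u$. Then $a(0)-a(u)\ge1/3$ for $u\ne0$.

Write $\hat f_{i,\ell}(\alpha,r_i)=\E_{x_i}[f_{i,\ell}(x_i,r_i)\chi_\alpha(x_i)]$. By Fact~\ref{fact:product}, the Fourier coefficients of $a$ are $A(\alpha)=\sum_\ell A_\ell(\alpha)$, where
\[
A_\ell(\alpha)=\E\Big[\prod_{i\notin S}f_{i,\ell}(r_i)\prod_{i\in S}\hat f_{i,\ell}(\alpha,r_i)\Big].
\]
The first product lies in $[0,1]$. By Parseval's identity, Lemma~\ref{lem:lq} applies to $b_{i,\alpha}=|\hat f_{i,\ell}(\alpha,\cdot)|$ with $K=1$, so $\sum_\alpha|A_\ell(\alpha)|^q\le1$. Since $y\mapsto y^q$ is subadditive, $\sum_\alpha|A(\alpha)|^q\le2^c$. Lemma~\ref{lem:spike} now gives
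\[
c\ge(1-p/s)\log n-3 .
\]
For $\Noisy_\rho$ with $s=3$ and $\rho\ge\frac12$, take $p=1+2\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ap}]
Under $\mu$ any two players are independent, so $\cC(\mu)=\emptyset$. Under $\nu$ any two players are dependent, so every set of size at least two is linked. Thus both inclusions hold.

Give player $i$ an input $x_i\in\F_5^n$, and ask whether $u=(\sum_i x_i,\sum_i ix_i)$ is zero. With $n$ samples of $\mu$, player $i$ announces $\ip{a+ib}{x_i}$. The sum of the announcements is zero if $u=0$ and uniform otherwise, so the cost is $O(1)$.

Take a $c$-bit protocol with source $\nu$, and consider its average acceptance probability as a function of $u\in\F_5^{2n}$. Its Fourier coefficients are $\sum_\ell A_\ell(\alpha,\beta)$, where $A_\ell(\alpha,\beta)=\E\prod_i\hat f_{i,\ell}(\alpha+i\beta,r_i)$. Fix $\ell$ and put $w_i(\gamma)=\E|\hat f_{i,\ell}(\gamma,r_i)|^2$, so that $\sum_\gamma w_i(\gamma)\le1$. Lemma~\ref{lem:holder} holds with $p=2$. With the AM--GM inequality it gives
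\[
|A_\ell(\alpha,\beta)|^{4/5}\le\prod_i w_i(\alpha+i\beta)^{2/5}\le\frac15\sum_{i\in\F_5}w_i(\alpha+i\beta)\,w_{i+1}(\alpha+(i+1)\beta).
\]
For each $i$, the map $(\alpha,\beta)\mapsto(\alpha+i\beta,\alpha+(i+1)\beta)$ is a bijection. So the right side sums to at most $1$ over $(\alpha,\beta)$, and Lemma~\ref{lem:spike} gives $c\ge\frac15\log(2n)-3$.
\end{proof}

\subsection{Numbers on foreheads}

Let $N=|\F|=2^t$, and let $\chi_\alpha$, $\alpha\in\F$, be the additive characters of $\F$. For $\alpha\ne0$ the matrix $\chi_\alpha(\ip xy)$ has orthogonal rows. So for all real functions $g,h$ on $\F^{14}$,
\begin{equation}\label{eq:lindsey}
\big|\E\,g(x)h(y)\chi_\alpha(\ip xy)\big|\le N^{-7}\|g\|_2\|h\|_2 .
\end{equation}
The next lemma takes the place of Parseval's identity. We write $\|F\|_{S_3}$ for the $\ell_3$ norm of the singular values of $F$.

\begin{lemma}\label{lem:schatten}
Let $f\colon\F^{14}\times\F^{14}\to[0,1]$, and define the operator $(F^\alpha h)(x)=\E_y[f(x,y)\chi_\alpha(\ip xy)h(y)]$. Then $\|F^\alpha\|_{S_3}\le1$ for each $\alpha$, and $\sum_\alpha\|F^\alpha\|_{S_3}^2\le6$.
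\end{lemma}
\begin{proof}
The squared singular values of $F^\alpha$ sum to $\|f\|_2^2\le1$, which gives the first claim. Call a singular value \emph{large} if it is at least $\eta=N^{-3/2}$. There are at most $N\eta^{-2}=N^4$ large singular values over all $\alpha$.

Let $\lambda$ be a large singular value of $F^\alpha$, with unit singular functions $g,h$. From $\lambda g=F^\alpha h$ we get $\|g\|_\infty\le1/\eta$, and likewise $\|h\|_\infty\le1/\eta$. The unit vector $e(x,y)=g(x)h(y)\chi_\alpha(\ip xy)$ satisfies $\ip fe=\lambda$.

Two such vectors $e,e'$ are orthogonal if they come from the same $\alpha$. Otherwise \eqref{eq:lindsey} gives $|\ip e{e'}|\le N^{-7}\|gg'\|_2\|hh'\|_2\le N^{-7}\eta^{-2}=N^{-4}$. So the Gram matrix of these vectors has norm at most $2$. Let $w_\alpha$ be the sum of the squares of the large singular values of $F^\alpha$. It follows that $\sum_\alpha w_\alpha\le2\|f\|_2^2\le2$.

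The cubes of the other singular values of $F^\alpha$ sum to at most $\eta$. Thus $\|F^\alpha\|_{S_3}\le\sqrt{w_\alpha}+\eta^{1/3}$, and $\sum_\alpha\|F^\alpha\|_{S_3}^2\le4+2N\eta^{2/3}=6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nof}]
Each player knows one of the three terms of $Q$, so the upper bounds follow from those for $\SZ$.

Take a $c$-bit protocol with a source that has no common bit. For uniform $x,y,z$ put $a(u)=N\,\E[\acc(x,y,z)\mathbf 1_{Q=u}]$. Its Fourier coefficients are $A(\alpha)=\E[\acc(x,y,z)\chi_\alpha(Q)]$. Fixing $z$ and using \eqref{eq:lindsey} gives $|\E\,\chi_\alpha(Q)|\le N^{-7}$ for $\alpha\ne0$. Hence $N\Pr[Q=u]$ is within $N^{-6}$ of $1$, and $a(0)-a(u)\ge\frac13-N^{-6}\ge\frac14$ for $u\ne0$.

Fix an accepting transcript and the strings $r_i$. The corresponding term of $A(\alpha)$ is
\[
\E_{x,y,z}\big[f_1(x,y)f_2(y,z)f_3(z,x)\chi_\alpha(Q)\big]=\operatorname{tr}(F_1^\alpha F_2^\alpha F_3^\alpha),
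\]
where $f_i$ depends on the randomness only through $r_i$. By H\"older's inequality for singular values, its magnitude is at most $\prod_i\|F_i^\alpha\|_{S_3}$. Apply Lemma~\ref{lem:lq} with $b_{i,\alpha}=\|F_i^\alpha\|_{S_3}$ and $K=6$, and sum over transcripts. This gives $\sum_\alpha|A(\alpha)|^{p/3}\le6\cdot2^c$ for a constant $p<3$. Lemma~\ref{lem:spike}, applied to $\F\cong\F_2^t$, gives $c\ge(1-p/3)\log t-6$.
\end{proof}

\subsection{Sets that are not linked}

In $\EQ^n_S$ the players in $S$ hold $n$-bit strings and must decide whether all are equal. The other players have no input. They may still help, because their messages can create dependence between groups that start out independent.

\begin{proposition}\label{prop:eq-lower}
If $|S|\ge2$ and $S$ is not linked under $\nu$, then $\cc_\nu(\EQ^n_S)=\Theta(\log n)$.
\end{proposition}
\begin{proof}
Let $\nu_S=\nu_A\otimes\nu_B$. Give $x$ to every player in $A$ and $y$ to every player in $B$. By Fact~\ref{fact:product}, a $c$-bit protocol accepts with probability
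\[
\sum_\ell\E\big[F_{\ell,x}(r_A)\,H_\ell(r_A,r_B)\,G_{\ell,y}(r_B)\big].
\]
Here $H_\ell$ is the conditional expectation, given $r_A$ and $r_B$, of the product of the factors of the players outside $S$. All three functions take values in $[0,1]$.

Since $r_A$ and $r_B$ are independent, $H_\ell$ has a singular value decomposition $\sum_j\lambda_{\ell,j}\,g_{\ell,j}(r_A)h_{\ell,j}(r_B)$ with $\sum_j\lambda_{\ell,j}^2\le1$. Keep the $R=144\cdot4^c$ largest terms. The remainder has operator norm at most $R^{-1/2}$, so the acceptance probability changes by at most $2^cR^{-1/2}=1/12$. It becomes $\ip{u_x}{v_y}$, where
\[
u_x=\big(\ip{F_{\ell,x}}{g_{\ell,j}}\big)_{\ell,\,j\le R},\qquad v_y=\big(\lambda_{\ell,j}\ip{G_{\ell,y}}{h_{\ell,j}}\big)_{\ell,\,j\le R}.
\]
These vectors have dimension at most $d=144\cdot8^c$ and length at most $2^{c/2}$. For $x\ne x'$ we have $\ip{u_x-u_{x'}}{v_x}\ge1/6$, so $\|u_x-u_{x'}\|\ge2^{-c/2}/6$. Comparing volumes gives $2^n\le(1+12\cdot2^c)^d$. Therefore $n\le144\cdot8^c(c+4)$.
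\end{proof}

\section{Generating Very Noisy Sources}\label{sec:generate}

We say that the players \emph{generate} a source if they produce an exact sample of it from finitely many samples of the given source and private coins, with no communication.

We use joint cumulants; see~\cite{Speed}. For bounded random variables $(Y_i)$, the numbers $\kappa_T(Y)$, for non-empty $T$, are defined recursively by
\begin{equation}\label{eq:cumulant}
\E\prod_{i\in T}Y_i=\sum_{\pi}\prod_{B\in\pi}\kappa_B(Y),
\end{equation}
where $\pi$ ranges over the partitions of $T$. They have three standard properties. The cumulant $\kappa_T$ is linear in each $Y_i$, $i\in T$. It is additive over sums of independent tuples. It vanishes if $T$ splits into two non-empty groups that are independent of each other.

\begin{lemma}\label{lem:parity}
If $S$ is linked under $\nu$, then there is $\theta_0>0$ such that the players can generate $\Par_{S,\theta}$ from $\nu$ whenever $|\theta|\le\theta_0$.
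\end{lemma}
\begin{proof}
It suffices to obtain one value $\theta\ne0$, since one player can then multiply its sign by a private biased sign. Call a set $e$ with $|e|\ge2$ \emph{active} if $\kappa_e(Y)\ne0$ for some variables $Y_i=\phi_i(r_i)$ computed from one sample of $\nu$.

First let $e$ be active, with such functions $\phi_i$. Take an independent sample $r^{(w)}$ of $\nu$ for each $w\in\{\pm1\}^e$ with $\prod_iw_i=1$. Player $i\in e$ computes $X_i=\sum_w w_i\,\phi_i(r_i^{(w)})$. By linearity and additivity,
\[
\kappa_T(X)=\kappa_T(Y)\sum_w\prod_{i\in T}w_i .
\]
This is zero for $\emptyset\ne T\subsetneq e$ and non-zero for $T=e$. By \eqref{eq:cumulant}, the same holds for $\E\prod_{i\in T}X_i$. Each player now outputs a private random sign with mean $X_i/M$, where $M$ bounds all the $|X_i|$. These signs have distribution $\Par_{e,\theta_e}$ with $\theta_e\ne0$.

Next, for every partition of $S$ into non-empty sets $A,B$, some active subset of $S$ meets both. Otherwise \eqref{eq:cumulant} would give $\E\prod_{S}\phi_i=\E\prod_A\phi_i\cdot\E\prod_B\phi_i$ for all functions $\phi_i$, and $S$ would not be linked.

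Finally, generate $\Par_{e,\theta_e}$ independently for every active $e\subseteq S$, and let player $i$ output the product $s_i$ of its signs. If $\emptyset\ne T\subsetneq S$, some $e$ meets both $T$ and $S\setminus T$, so $\E\prod_{i\in T}s_i=0$. Also $\E\prod_{i\in S}s_i=\prod_e\theta_e\ne0$.
\end{proof}

For a source $\sigma$ and $\tau\in(0,1)$, let $\sigma_\tau$ be the source in which each player independently keeps its symbol with probability $\tau$, and otherwise resamples it from its marginal.

\begin{lemma}\label{lem:generate}
If $\cL(\sigma)\subseteq\cL(\nu)$, then for some $\tau\in(0,1)$ the players can generate $\sigma_\tau$ from $\nu$.
\end{lemma}
\begin{proof}
Let $\sigma^{(i)}$ be the marginal of player $i$, and fix an orthonormal basis $\{1\}\cup\Phi_i$ of $L^2(\sigma^{(i)})$. An \emph{item} $a$ consists of a set $S_a\in\cL(\sigma)$ and functions $\phi_{a,i}\in\Phi_i$ for $i\in S_a$. Let $\kappa_a$ be the joint cumulant of these functions under $\sigma$. Fix $\eta>0$ so small that $\eta\sum_{a:\,i\in S_a}\|\phi_{a,i}\|_\infty\le1$ for all $i$, and put
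\[
\theta_a=(\tau/\eta)^{|S_a|}\kappa_a .
\]
For small $\tau$, Lemma~\ref{lem:parity} lets the players generate signs $(s_{a,i})_{i\in S_a}$ from $\Par_{S_a,\theta_a}$, independently for all items. Player $i$ then outputs the symbol $u_i=u$ with probability
\[
\sigma^{(i)}(u)\Big(1+\eta\sum_{a:\,i\in S_a}s_{a,i}\,\phi_{a,i}(u)\Big).
\]
This is a probability distribution, by the choice of $\eta$ and because each $\phi_{a,i}$ has mean zero.

Fix a non-empty $T\subseteq[k]$ and $\psi_i\in\Phi_i$ for $i\in T$. Given the signs, the outputs are independent, and $\psi_i(u_i)$ has mean $\eta\sum_a s_{a,i}$, summed over the items with $i\in S_a$ and $\phi_{a,i}=\psi_i$. Expand the product of these means over $i\in T$. A term chooses one item for each player in $T$. Its expectation is zero unless every chosen item $a$ is chosen by exactly the players in $S_a$. So the surviving terms correspond to the partitions $\pi$ of $T$ into linked sets, and
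\[
\E\prod_{i\in T}\psi_i(u_i)=\eta^{|T|}\sum_\pi\prod_{B\in\pi}(\tau/\eta)^{|B|}\kappa_B(\psi)=\tau^{|T|}\,\E_\sigma\prod_{i\in T}\psi_i .
\]
The last step is \eqref{eq:cumulant}: singletons and sets that are not linked have zero cumulant. The right side is the corresponding moment of $\sigma_\tau$, and these moments determine the distribution.
\end{proof}

\section{The General Simulation}\label{sec:simulate}

\subsection{Undoing the added noise}

\begin{lemma}\label{lem:extrapolate}
Let $\sigma$ be noisy and $\tau\in(0,1)$. There is a constant $C$ with the following property. For all $m$ and $0<\eps\le\frac12$, there are linear operators $W_i$ on functions on $\Omega_i^m$ such that $\|W_if\|_\infty\le\eps^{-C}\|f\|_\infty$, and for all $f_i\colon\Omega_i^m\to[0,1]$,
\[
\Big|\E_{\sigma^{\otimes m}}\prod_if_i-\E_{\sigma_\tau^{\otimes m}}\prod_iW_if_i\Big|\le\eps .
\]
\end{lemma}
\begin{proof}
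Let $U_i$ map a function of player $i$'s symbol to its conditional expectation given the other players' symbols. If $\|U_i\phi\|_2=\|\phi\|_2$, then $\phi=U_i\phi$ with probability one, so $\phi$ is constant because $\sigma$ is noisy. Hence there is $\lambda\in[\frac12,1)$ such that every $U_i$ has norm at most $\lambda$ on functions of mean zero.

Choose an orthonormal eigenbasis of $U_i^*U_i$ that contains the constant function, and use its products as a basis on $\Omega_i^m$. The \emph{degree} of a product is its number of non-constant factors. If $g$ is spanned by products of degree greater than $D$, then
\begin{equation}\label{eq:decay}
\|U_i^{\otimes m}g\|_2\le\lambda^{D+1}\|g\|_2 .
\end{equation}
Let $T_z$, for $z\in[0,1]$, be the noise operator that keeps each coordinate with probability $z$ and otherwise resamples it. It multiplies terms of degree $d$ by $z^d$, and it does not increase $\|\cdot\|_\infty$.

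For an integer $D\ge1$, take the nodes $z_j=\tau j/D$, $0\le j\le D$, and the Lagrange weights for evaluation at $1$:
\[
\omega_j=\prod_{l\ne j}\frac{1-z_l}{z_j-z_l}.
\]
With $B=2e/\tau$, they satisfy
\[
\sum_j|\omega_j|\le\sum_j\frac{(D/\tau)^D}{j!\,(D-j)!}=\frac{(2D/\tau)^D}{D!}\le B^D .
\]
Put $W^{(D)}=\sum_j\omega_jT_{j/D}$ and $V^{(D)}=T_\tau W^{(D)}=\sum_j\omega_jT_{z_j}$. Both have norm at most $B^D$ with respect to $\|\cdot\|_\infty$.

The operator $V^{(D)}$ multiplies terms of degree $d$ by $v(d)=\sum_j\omega_jz_j^d$, which equals $1$ for $d\le D$. For $d>D$, the divided-difference formula for the interpolation error gives
\[
1-v(d)=h_{d-D-1}(z_0,\dots,z_D,1)\prod_l(1-z_l),
\]
where $h_j$ is the complete homogeneous symmetric polynomial of degree $j$. Since
\[
0\le h_{d-D-1}(z_0,\dots,z_D,1)\le\sum_{j\ge0}h_j(z_0,\dots,z_D)=\prod_l(1-z_l)^{-1},
\]
we have $0\le1-v(d)\le1$. So $f_i-V^{(D)}f_i$ has only terms of degree greater than $D$, and its $2$-norm is at most $1$. By \eqref{eq:decay}, every function $G$ of the other players' strings satisfies
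\[
\big|\E\big[(f_i-V^{(D)}f_i)\,G\big]\big|\le\lambda^{D+1}\|G\|_\infty .
\]

Now replace $f_i$ by $V^{(D_i)}f_i$ for $i=1,\dots,k$ in turn. Step $i$ changes $\E\prod_if_i$ by at most $\lambda^{D_i+1}B^{D_1+\dots+D_{i-1}}$. Choose each $D_i\ge1$ as small as possible so that this is at most $\eps/k$. By induction on $i$, every $D_i$ is $O(\log(1/\eps))$. Set $W_i=W^{(D_i)}$. The lemma follows because $\E_{\sigma^{\otimes m}}\prod_iT_\tau W_if_i=\E_{\sigma_\tau^{\otimes m}}\prod_iW_if_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proposition}\label{prop:estimate}
Let $\mu,\nu$ be as in Theorem~\ref{thm:main}(a), and let $0<\eps\le\frac12$. Suppose that player $i$ holds a function $f_i\colon\Omega_i^m\to[0,1]$ on its strings under $\mu$. There is a simultaneous protocol with source $\nu$ and cost $\poly(1/\eps)$ that estimates $\E_{\mu^{\otimes m}}\prod_if_i$ to within $\eps$, with probability at least $1-\eps$.
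\end{proposition}
\begin{proof}
Write $\mu$ as the product of a noisy source $\sigma$, sources $\Xor_e$ for $e$ in a multiset $E$, and sources $\Copy_S$ with $|S|\ge3$. A set that is linked, or has a common bit, in one factor has the same property in $\mu$. So $\cL(\sigma)\subseteq\cL(\nu)$, every $e\in E$ is linked under $\nu$, and every such $S$ has a common bit under $\nu$.

\emph{The copies.} The players can generate any finite number of samples of the sources $\Copy_S$, to within total variation distance $\eps/3$ in all. We treat these samples as exact and charge $\eps/3$ to the failure probability.

\emph{The noisy factor.} Take $\tau$ from Lemma~\ref{lem:generate}. Apply Lemma~\ref{lem:extrapolate} with accuracy $\eps/2$, for each fixed value of the strings of the other factors. Player $i$ obtains a function $g_i=W_if_i$ with $\|g_i\|_\infty\le B=\poly(1/\eps)$. When $\sigma$ is replaced by $\sigma_\tau$, the quantity $I=\E\prod_ig_i$ is within $\eps/2$ of the target. The players generate $m$ samples of $\sigma_\tau$ and of the copies, and substitute them into the $g_i$.

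\emph{The parities.} What remains of $g_i$ is a function of strings $w_{e,i}\in\{\pm1\}^m$, one for each $e\ni i$. Write its Fourier coefficients as $\hat g_i((\alpha_e)_{e\ni i})$, with $\alpha_e\subseteq[m]$. Under $\Xor_e^{\otimes m}$, the product $\prod_{i\in e}\chi_{\alpha_i}(w_{e,i})$ has mean $1$ if all the $\alpha_i$ are equal, and mean $0$ otherwise. Hence
\begin{equation}\label{eq:network}
\E_w\prod_ig_i=\sum_{(\alpha_e)_{e\in E}}\ \prod_i\hat g_i\big((\alpha_e)_{e\ni i}\big).
\end{equation}
By Lemma~\ref{lem:parity} there is a constant $\theta>0$ for which the players can generate an independent sample $(s_{e,i}(\alpha))_{i\in e}$ of $\Par_{e,\theta}$ for every $e\in E$ and every $\alpha\subseteq[m]$. Player $i$ computes
\[
X_i=\sum_{(\alpha_e)_{e\ni i}}\hat g_i\big((\alpha_e)_{e\ni i}\big)\prod_{e\ni i}s_{e,i}(\alpha_e).
\]
The product $\prod_{i\in e}s_{e,i}(\alpha_i)$ has mean $\theta$ if all the $\alpha_i$ are equal, and mean $0$ otherwise. Comparing with \eqref{eq:network}, and averaging over the earlier samples, we get $\E\prod_iX_i=\theta^{|E|}I$.

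Given the earlier samples, $X_i$ is a multilinear polynomial of degree at most $|E|$ in independent uniform signs, and its $2$-norm is at most $B$. A polynomial $X$ of degree $d$ in such signs satisfies $\|X\|_q\le(q-1)^{d/2}\|X\|_2$ for $q\ge2$~\cite[Chapter~9]{OD}. So $\|X_i\|_{2k}\le(2k)^{|E|/2}B$.

\emph{The messages.} Each player privately rounds $X_i$ to an adjacent integer $\tilde X_i$, without bias. Then $\|\tilde X_i\|_{2k}\le B'$, where $B'=(2k)^{|E|/2}B+1$. The variable $Y=\theta^{-|E|}\prod_i\tilde X_i$ has mean $I$. By H\"older's inequality, $\E Y^2\le M$, where $M=\theta^{-2|E|}(B')^{2k}$.

Repeat the whole experiment $t=\lceil12M/\eps^3\rceil$ times independently. By Chebyshev's inequality, the average of the $Y$'s is within $\eps/2$ of $I$, except with probability $\eps/3$. Each player sends its $t$ integers, replacing by $0$ any whose magnitude exceeds $B'\sqrt{3kt/\eps}$. The probability that some replacement occurs is at most $\eps/3$. The total length is $\poly(1/\eps)$.
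\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Take a $c$-bit protocol with source $\mu$. Apply Proposition~\ref{prop:estimate}, with $\eps=2^{-c}/10$, to each of the at most $2^c$ terms in Fact~\ref{fact:product}. With probability at least $9/10$, the estimates sum to within $1/10$ of $\acc(x)$. Accept if their sum exceeds $1/2$. The cost is $2^{O(c+1)}$.

(b) If $S\in\cC(\mu)\setminus\cC(\nu)$, take $\SZ^n_S$ and apply Theorem~\ref{thm:sumzero}. If $S\in\cL(\mu)\setminus\cL(\nu)$, take $\EQ^n_S$. Proposition~\ref{prop:eq-lower} gives the bound for $\nu$. For $\mu$ we adapt the protocol of~\cite{BGI}. Using Lemma~\ref{lem:parity}, generate an independent sample $(s_i(x))_{i\in S}$ of $\Par_{S,\theta}$, with $\theta>0$, for each $x\in\{0,1\}^n$. Player $i$ sends $s_i(x_i)$. The product of the messages has mean $\theta$ if the inputs are all equal, and mean $0$ otherwise. So $O(\theta^{-2})$ repetitions suffice.
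\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
A noisy source has $\cC=\emptyset$. Under $t$-wise coins, a value that every player in $S$ can compute depends only on the coins that all of them see. So $S$ has a common bit exactly when $|S|\le t$. Under $\Noisy_\rho$ and under pairwise coins, every set of size at least two is linked. Part (i) now follows from Theorem~\ref{thm:main}. So does part (ii), since a common bit for $[k]$ makes every such set linked.

For (iii), Theorem~\ref{thm:main} shows that two noisy sources are equivalent exactly when they have the same linked sets. Suppose that $S,S'$ are linked and intersect. If $S\cup S'$ split into two independent groups, then each of $S,S'$ would lie inside one group, and it would be the same group. So $S\cup S'$ is linked.

Conversely, let $\mathcal B$ be a family closed under such unions, and take the product of $\Par_{S,1/2}$ over $S\in\mathcal B$. This source has full support and links every member of $\mathcal B$. Let $T\notin\mathcal B$ with $|T|\ge2$. The members of $\mathcal B$ inside $T$ do not connect $T$, since otherwise $T$ would be in $\mathcal B$. Every other factor gives independent signs to the players in $T$. So $T$ is not linked.

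For $k=3$ there are eight choices for the linked pairs. The four connected graphs force $[3]$ to be linked, and the other four leave it free. This gives twelve classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairwise}]
Put $\eps=2^{-c}/30$ and fix an accepting transcript. Apply Lemmas~\ref{lem:generate} and~\ref{lem:extrapolate} with $\nu$ the pairwise coins, and average out the private coins. The transcript's term in Fact~\ref{fact:product} is then within $\eps$ of $\E\prod_ig_i$. Here $g_i$ is determined by $x_i$, is bounded by $B=\poly(1/\eps)$, and is a function of independent strings $r_{ij}=r_{ji}$, $j\ne i$. Let $H_{ij}$ be the $L^2$ space of $r_{ij}$, so that $g_i\in\bigotimes_{j\ne i}H_{ij}$.

View $g_i$ as a matrix whose rows correspond to $H_{ij}$. Let $\Pi_{ij}$ project $H_{ij}$ onto its top $R$ left singular vectors. Then $(I-\Pi_{ij})g_i$, viewed in the same way, has operator norm at most $B/\sqrt R$. Projections on the other factors do not increase this norm.

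Apply the projections $\Pi_{ij}$ to the tensors $g_i$ one at a time. To bound the change at one step, first integrate the discarded part of $g_i$ against the current $g_j$ over $r_{ij}$. The result has $2$-norm at most $B^2/\sqrt R$. Every remaining string is read by two of the remaining functions. By Finner's inequality~\cite{Finner}, the expectation of such a product is at most the product of the $2$-norms. So each step changes the value by at most $B^k/\sqrt R$. With $R=\lceil(k^2B^k/\eps)^2\rceil$, the total change is at most $\eps$.

After the projections, $g_i$ is described by at most $R$ orthonormal vectors in each $H_{ij}$, and at most $R^{k-1}$ coefficients bounded by $B$. The expectation is a sum of at most $R^{k(k-1)}$ products of these coefficients and of inner products between vectors of two players. Knowing all these numbers to within $1/\poly(1/\eps)$ determines it to within $\eps$. Doing this for every accepting transcript determines $\acc(x)$ to within $1/10$, which gives a reduction of size $2^{O(c+1)}$.

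For the converse, let $u,v$ be unit vectors and let $s,s'$ be $\rho$-correlated vectors of signs. As in~\cite{CGMS}, $\E[\ip us\ip v{s'}]=\rho\ip uv$, and both factors have fourth moment at most $3$. Round and repeat as in Proposition~\ref{prop:estimate}. This estimates all $O(L^2)$ inner products to within $1/L$, with probability at least $2/3$, using $\poly(L)$ bits.
\end{proof}

\section{Conclusions}

The two-player theorem of~\cite{CGMS} has two natural readings: noisy coins are as good as public coins, or noisy coins are as good as coins shared by pairs. With more players the first reading is false and the second is true. Among noisy sources, only the pattern of independence decides which problems have bounded cost.

Several questions remain. Proposition~\ref{prop:ap} shows that a classification of all finite sources needs further invariants for five players. Are $\cL$ and $\cC$ enough for three? The inverse theorems for three-wise correlations of Bhangale, Khot and Minzer~\cite{BKM} look relevant here.

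We also do not know whether the exponential overhead is ever needed between two \emph{noisy} sources. Already for two players, can $\Noisy_{0.1}$ replace $\Noisy_{0.9}$ at polynomial cost?

Finally, our results concern Boolean problems with correlated randomness. They leave open the question, raised in~\cite{HS} and recalled in~\cite{CGMS}, of compressing with uncertain priors and no shared randomness at a cost independent of the universe size.

\appendix
\section{Proof of Lemma~\ref{lem:holder}}\label{app:holder}

The inequality remains true when $p$ increases, so it is enough to prove it for some $p\in[1,s)$.

For $\Noisy_\rho$, condition on the hidden string and use H\"older's inequality. This bounds the left side by $\prod_i\|T_{\sqrt\rho}\,g_i\|_s$. The Bonami--Beckner inequality~\cite[Chapter~10]{OD} states that $\|T_{\sqrt\rho}\,g\|_s\le\|g\|_{1+(s-1)\rho}$, which gives the claimed value of $p$.

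For a general source, it suffices to treat $m=1$. Indeed, for larger $m$, apply that case to the last sample with the others fixed. Then apply the case $m-1$ to the functions $r_i'\mapsto\|g_i(r_i',\cdot)\|_p$.

So let $m=1$. We may assume $\|g_i\|_s=1$. Put $v_i=g_i^{s/2}$, so that $\E v_i^2=1$. The $v_i$ are bounded by a constant $M$ that depends only on the source. The geometric mean of the numbers $v_iv_j$, over pairs $i<j$, is $\prod_ig_i$. By the AM--GM inequality,
\[
\E\prod_ig_i\le\binom s2^{-1}\sum_{i<j}\E\,v_iv_j\le1-\frac12\binom s2^{-1}\sum_{i<j}\Var(v_i-v_j).
\]
The last sum is a quadratic form in the centered functions $v_i-\E v_i$. It vanishes only if they are all equal with probability one. In that case they are zero, since otherwise a threshold would give a common bit. The space of such tuples has finite dimension, so for some $\gamma>0$ depending only on the source,
\begin{equation}\label{eq:gap}
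\E\prod_ig_i\le1-\gamma\sum_i\Var(v_i).
\end{equation}

Now let $p=s(1-\beta)$ with $0<\beta\le\frac12$. For $0<y\le M$,
\[
y^2-y^{2-2\beta}\le2\beta y^2\ln y\le2\beta y^2(y-1)\le2\beta\big[(y-1)+(M+1)(y-1)^2\big],
\]
and the resulting bound also holds at $y=0$. Since $0\le\E v_i\le1$, we have $\E(v_i-1)\le0$ and $\E(v_i-1)^2=2(1-\E v_i)\le2\Var(v_i)$. Therefore
\[
\|g_i\|_p\ge\E\,g_i^p=\E\,v_i^{2-2\beta}\ge1-4\beta(M+1)\Var(v_i),
\]
where the first step uses $\|g_i\|_p\le1$ and $p\ge1$. It follows that
\[
\prod_i\|g_i\|_p\ge1-\sum_i(1-\|g_i\|_p)\ge1-4\beta(M+1)\sum_i\Var(v_i).
\]
For $\beta\le\gamma/(4(M+1))$, comparison with \eqref{eq:gap} completes the proof. \qed

\end{document}
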